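\documentclass{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Xc}{{\cal X}}
\newcommand{\Yc}{{\cal Y}}
\newcommand{\Zc}{{\cal Z}}
\newcommand{\Er}{E_{\rm r}}
\newcommand{\Esp}{E_{\rm sp}}
\newcommand{\Pe}{P_{\rm e}}
\newcommand{\Pm}{P_{\max}}
\newcommand{\bsc}{{\rm BSC}}
\newcommand{\bec}{{\rm BEC}}
\newcommand{\new}{{\rm new}}

\title{Extremes of the Error Exponents\\ of Arbitrary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper finds the largest factor by which the error exponent of every code on one discrete memoryless channel exceeds its exponent on another. The factor has a single-letter formula, because only two families need to be checked: codes with two codewords and random codes of constant composition. Among binary-input symmetric channels of equal capacity, the binary symmetric and erasure channels are shown to be strict extremes, both for the exponent of each individual code and for the reliability function at every rate. The optimal factor between these two channels is given in closed form.
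\end{abstract}

\section{Introduction}

Guill\'en i F\`abregas, Land and Martinez \cite{glm} proved that, among binary-input memoryless symmetric (BIMS) channels of a given capacity, Gallager's $E_0$ function is smallest for the binary symmetric channel (BSC) and largest for the binary erasure channel (BEC). This orders the standard bounds on the error probability. They asked whether the actual error probability is ordered too. The bounds do not decide this: they do not meet at low rates, and a particular code may be far from them at any rate.

The general form of the question is the following. If a code has a certain error exponent on a channel $V$, what exponent must it have on a channel $W$? K\"orner and Marton \cite{km} call $W$ \emph{more capable} than $V$ if $I(P,W)\ge I(P,V)$ for every input distribution $P$. In that case, as observed by \c{S}a\c{s}o\u{g}lu \cite[Ch.~7]{sasoglu}, the error probability of a code of length $n$ on $W$ is at most $O(n)$ times that on $V$. Hence the exponent does not decrease. This argument does not show any gain, however much better $W$ may be.

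We consider discrete memoryless channels $W:\Xc\to\Yc$ and $V:\Xc\to\Zc$ with finite alphabets, and use the same symbols for their memoryless extensions. For a code $\Cc\subseteq\Xc^n$, let $\Pe(\Cc,W)$ be the least average error probability and $\Pm(\Cc,V)$ the least maximal error probability, over possibly randomized decoders. The two criteria agree for linear codes on BIMS channels. Logarithms are natural, except that the binary entropy $h$ is in bits.

The constant-composition exponents \cite[Ch.~10]{ck} are
\begin{align}
E_0(\rho,P,W)&\triangleq\min_{W'}\,D(W'\|W|P)+\rho I(P,W'),\\
\Er(R,P,W)&\triangleq\max_{0\le\rho\le1}E_0(\rho,P,W)-\rho R,\\
\Esp(R,P,W)&\triangleq\min_{W':\,I(P,W')\le R}D(W'\|W|P).
\end{align}
The Chernoff exponent of two codewords of joint type $\tau$ is
\begin{equation}\label{eq:E2}
E_2(\tau,W)\triangleq\min_q\max\{d,d'\},
\end{equation}
where $q$ ranges over channels from $\Xc^2$ to $\Yc$, and
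\begin{align*}
d&=\textstyle\sum_{a,a'}\tau(a,a')D\bigl(q(\cdot|a,a')\|W(\cdot|a)\bigr),\\
d'&=\textstyle\sum_{a,a'}\tau(a,a')D\bigl(q(\cdot|a,a')\|W(\cdot|a')\bigr).
\end{align*}

In this paper, we show that these quantities determine the best guaranteed gain exactly, for every pair of channels. No knowledge of the reliability function is needed. We then apply the result to BIMS channels and answer the question of \cite{glm} at all rates below capacity.

\section{Feasible Pairs of Error Exponents}

Each sequence of codes has one exponent on $V$ and another on $W$. The next theorem lists all affine lower bounds of slope at least one that relate the two.

\begin{theorem}\label{th:main}
For any channels $W,V$ and any $\kappa\ge1$, $\gamma\ge0$, the following statements are equivalent.
\begin{enumerate}
\item There are $K$ and $n_0$ such that every code of length $n\ge n_0$ satisfies
\begin{equation}\label{eq:main}
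\Pe(\Cc,W)\le e^{n\gamma+Kn^{3/4}}\,\Pm(\Cc,V)^\kappa .
\end{equation}
\item Every sequence of codes of growing length $n$ satisfies $\Pe(\Cc,W)\le e^{n\gamma+o(n)}\Pm(\Cc,V)^\kappa$.
\item For all $\tau$, $P$ and $R\ge0$,
\begin{align}
E_2(\tau,W)+\gamma&\ge\kappa E_2(\tau,V),\label{eq:A}\\
\Esp(R,P,W)+\gamma&\ge\kappa\Er(R,P,V).\label{eq:B}
\end{align}
\item Eq.~\eqref{eq:A} holds for all $\tau$, and for all $P$ and $0\le\rho\le1$,
\begin{equation}\label{eq:C}
E_0(\rho,P,W)+\gamma\ge\kappa E_0(\rho/\kappa,P,V).
\end{equation}
\end{enumerate}
\end{theorem}

Let $\kappa(W,V)$ be the supremum of the numbers $\kappa\ge0$ for which statement 2 holds with $\gamma=0$. It is the worst-case ratio of the exponent on $W$ to the exponent on $V$.

\begin{corollary}\label{cor:ratio}
For every pair of channels,
\begin{equation}\label{eq:ratio}
\kappa(W,V)=\min\left\{\inf_\tau\frac{E_2(\tau,W)}{E_2(\tau,V)},\ \inf_{R,P}\frac{\Esp(R,P,W)}{\Er(R,P,V)}\right\},
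\end{equation}
where ratios of the form $0/0$ or $\infty/\infty$ are omitted. This number is at least one if $W$ is more capable than $V$, and is zero otherwise.
\end{corollary}

\subsection{Proof of Theorem \ref{th:main}}

Statement 1 clearly implies statement 2.

\paragraph*{From 2 to 3}
Take two codewords whose joint types tend to $\tau$ and have the same support as $\tau$. By the method of types, both their average and their maximal error probabilities have exponent \eqref{eq:E2}. This gives \eqref{eq:A}.

Next fix $R$, $P$ and $\delta>0$ with $\Er(R+\delta,P,V)>0$. By \cite[Thm.~10.2]{ck}, there are constant-composition codes with rates tending to $R+\delta$, types tending to $P$ and supported where $P$ is, and
\[
\Pm(\Cc,V)\le e^{-n\Er(R+\delta,P,V)+o(n)}.
\]
The sphere-packing bound \cite[Thm.~10.3]{ck}, applied to the better half of the codewords, gives
\[
\Pe(\Cc,W)\ge e^{-n\Esp(R,P,W)-o(n)}.
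\]
Letting $\delta\to0$ proves \eqref{eq:B}. This step holds for every $\kappa>0$.

\paragraph*{From 3 to 4}
Let $W'$ attain $E_0(\rho,P,W)$ and put $R=I(P,W')$. Since $\rho/\kappa\le1$, Eq.~\eqref{eq:B} gives
\[
D(W'\|W|P)+\gamma\ge\kappa E_0(\rho/\kappa,P,V)-\rho R,
\]
which is \eqref{eq:C}.

\paragraph*{From 4 to 1}
We transform an error event on $W$ into an error event on $V$, about $\sqrt n$ coordinates at a time. At each stage we keep a distribution under which the output leaves the codeword ambiguous. If many codewords are plausible, we use \eqref{eq:C} to convert the next coordinates. If few are plausible, we follow two of them and use \eqref{eq:A}. The main point is that one can pass between these two descriptions repeatedly at negligible cost.

Throughout, $n$ is large and constants depend only on $W,V,\kappa,\gamma$. Put
\begin{gather*}
b=\lceil\sqrt n\rceil,\qquad \Delta=\bigl\lceil b\,(1+\log|\Yc||\Zc|)\bigr\rceil,\\
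\ell=n^{3/4},\qquad\beta(s)=\ell\,(e^{-s/\ell}-1).
\end{gather*}
For $s\ge0$ we have $-\ell\le\beta\le0$, $-1\le\beta'<0$, $0\le\beta''\le1/\ell$, and
\begin{equation}\label{eq:beta}
0\le s+\beta(s)\le s^2/(2\ell).
\end{equation}

Call an event \emph{typical} if its complement has probability $O(n^{-4})$. Write $A\lesssim B$ if $A\le B+O(\log n)$ on a typical event. For random variables $A,B$ with joint law $Q$, and any conditional distribution $\Lambda$, Markov's inequality gives
\begin{equation}\label{eq:lr}
\log\Lambda(A|B)\lesssim\log Q(A|B).
\end{equation}

Let $S\subseteq\{1,\dots,n\}$ be the set of converted coordinates. An output at $S$ is $U=(Z,Y)$, with $Z\in\Zc^S$ and $Y\in\Yc^{S^c}$. For a law $Q$ of $(X,U)$ with $X\in\Cc$, define
\begin{align}
\sigma&=-\log Q(X|U),\\
\lambda&=\kappa\log\frac{Q(Z|X)}{V(Z|X)}+\log\frac{Q(Y|X,Z)}{W(Y|X)}.
\end{align}
Thus $\sigma$ measures the ambiguity of the codeword, and $\lambda$ measures how unlikely the noise is, with weight $\kappa$ on the converted part. If there is a second codeword $X'$, put $\omega=\min\{W(Y|X),W(Y|X')\}$ and
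\begin{equation}
\mu=\kappa\log\frac{Q(Z|X)}{V(Z|X)}+\log\frac{Q(X',Y|X,Z)}{\omega}.
\end{equation}
Define $\sigma',\lambda',\mu'$ by exchanging $X$ and $X'$. We have $\lambda\le\mu-\log Q(X'|X,U)$, so \eqref{eq:lr} gives
\begin{equation}\label{eq:lammu}
\lambda\lesssim\mu+\sigma',\qquad\lambda'\lesssim\mu'+\sigma.
\end{equation}

A \emph{witness of value $v$ at $S$} is one of the following:
\begin{itemize}
\item a \emph{list witness}, which is a law of $(X,U)$ with
\[
Q\bigl[\sigma\ge\Delta,\ \lambda+\beta(\sigma)\le v\bigr]\ge n^{-2};
\]
\item a \emph{pair witness}, which is a law of $(X,X',U)$ with $X\ne X'$ and
\[
Q\bigl[\max\{\sigma,\sigma'\}\le3\Delta,\ \max\{\mu,\mu'\}\le v\bigr]\ge n^{-2}.
\]
\end{itemize}
The proof of the next lemma is in Appendix~\ref{app:step}.

\begin{lemma}\label{lem:step}
Assume statement 4, and let $k=\min\{b,n-|S|\}\ge1$. If there is a witness of value $v\le O(n)$ at $S$, then there is a witness of value $v+k\gamma+O(n^{1/4})$ at a superset of $S$ with $k$ more elements.
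\end{lemma}

We first construct a witness at $S=\emptyset$. Write $\Pe=\Pe(\Cc,W)$. We may assume $\Pe>0$. Then two codewords share an output, so $\log(1/\Pe)=O(n)$.

Send a uniform codeword $X$ over $W$, and draw $X'$ from the posterior given the output $Y$, conditionally independently of $X$. Sampling from the posterior is a decoder, so $X\ne X'$ with probability at least $\Pe$. Let $Q$ be the law conditioned on $X\neq X'$. It is symmetric in the two codewords, and
\[
Q(x,y)\le\frac{W(y|x)}{|\Cc|\Pe},\qquad Q(x,x',y)\le\frac{\omega}{|\Cc|\Pe}.
\]
By \eqref{eq:lr}, $-\log|\Cc|\lesssim\log Q(X)$. Hence each of $\lambda,\lambda',\mu,\mu'$ is $\lesssim\log(1/\Pe)$. One of the events $\{\sigma>3\Delta\}$, $\{\sigma'>3\Delta\}$ and $\{\max\{\sigma,\sigma'\}\le3\Delta\}$ has probability at least $1/3$. The first two give a list witness and the third gives a pair witness, of value $\log(1/\Pe)+O(\log n)$.

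Apply Lemma~\ref{lem:step} $O(\sqrt n)$ times. All values stay below a fixed multiple of $n$, and we reach a witness at $S=\{1,\dots,n\}$ of value
\[
v=\log(1/\Pe)+n\gamma+O(n^{3/4}).
\]
At this stage $\lambda=\kappa\log[Q(Z|X)/V(Z|X)]$.

Fix any decoder for $V$. For a list witness, the probability that it outputs $X$ while $\sigma\ge\Delta$ is at most $e^{-\Delta}$. For a pair witness, it cannot output both $X$ and $X'$, and \eqref{eq:lammu} bounds both $\lambda$ and $\lambda'$. In either case, after exchanging the codewords if necessary,
\[
Q[\text{the decoder misses }X,\ \lambda\le v+\ell+4\Delta]\ge n^{-2}/4.
\]
On this event $V(Z|X)\ge Q(Z|X)e^{-(v+\ell+4\Delta)/\kappa}$. Therefore the error probability on $V$, averaged over the $Q$-law of $X$, is at least $\frac14n^{-2}e^{-(v+\ell+4\Delta)/\kappa}$. The maximal error probability is no smaller, and \eqref{eq:main} follows. \hfill$\blacksquare$

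\paragraph*{Proof of Corollary \ref{cor:ratio}}
If $I(P,W)<I(P,V)$ for some $P$, then \eqref{eq:B} with $\gamma=0$ fails at $R=I(P,W)$ for every $\kappa>0$. Both sides of \eqref{eq:ratio} are then zero.

If $W$ is more capable, the equivocation of every code is no larger on $W$ than on $V$ \cite{km}. The equivocation in bits is at least $\Pe(\Cc,W)$ \cite{hr}. By Fano's inequality, $\Pe(\Cc,W)\le O(n)\Pe(\Cc,V)$, since a nonzero error probability is at least $e^{-O(n)}$; this is the argument of \cite{sasoglu}. So statement 2 holds for $\kappa=1$, $\gamma=0$, and Theorem~\ref{th:main} gives \eqref{eq:ratio}. \hfill$\blacksquare$

\subsection{Applications}

A BIMS channel $W$ selects a BSC with crossover probability $p_j\in[0,\frac12]$ with probability $w_j>0$, and reveals $j$ to the receiver. We regard it as a BSC if all $p_j$ are equal, and as a BEC if all $p_j\in\{0,\frac12\}$. Its Bhattacharyya parameter is $\zeta(W)=\sum_j2w_j\sqrt{p_j(1-p_j)}$. The normalized geometric mean of the two output laws attains \eqref{eq:E2}, so
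\begin{equation}\label{eq:E2bims}
E_2(\tau,W)=-\tau(a\ne a')\log\zeta(W).
\end{equation}
Appendix~\ref{app:bims} verifies the conditions of Theorem~\ref{th:main} and proves the following.

\begin{theorem}\label{th:bims}
Let $W$ be a BIMS channel of capacity $C\in(0,1)$ bits, and let $\bsc$ and $\bec$ have the same capacity.
\begin{enumerate}
\item If $W$ is not a BSC, then $\kappa(W,\bsc)>1$.
\item If $W$ is not a BEC, then $\kappa(\bec,W)>1$.
\item For $0<p<\frac12$ and $0<\varepsilon\le h(p)$,
\begin{equation}\label{eq:closed}
\kappa\bigl(\bec(\varepsilon),\bsc(p)\bigr)=\frac{\log\varepsilon}{\log\bigl(2\sqrt{p(1-p)}\bigr)}.
\end{equation}
For $\varepsilon>h(p)$, the left-hand side is zero.
\end{enumerate}
\end{theorem}

At equal capacity, the factor \eqref{eq:closed} tends to $1/\log2\approx1.44$ as $C\to0$, is about $1.48$ at $C=\frac12$, and tends to $2$ as $C\to1$. Repetition codes attain it.

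\paragraph*{Reliability function}
Let $E(R,W)$ be the best error exponent among code sequences of asymptotic rate at least $R$. Deleting half the codewords turns an average error guarantee into a maximal one, at the cost of a factor two. Hence $E(R,W)\ge\kappa E(R,V)$ whenever $0<\kappa<\kappa(W,V)$. In particular, if $W$ is a BIMS channel other than the two extremes, then
\begin{equation}
E(R,\bsc)<E(R,W)<E(R,\bec)
\end{equation}
at every positive rate below capacity, including the rates at which these functions are unknown. The ratios are bounded away from one uniformly in $R$. Since $E(0^+,W)=-\frac12\log\zeta(W)$ \cite{sgb}, the infimum over $R$ of $E(R,\bec)/E(R,\bsc)$ is exactly \eqref{eq:closed}.

\paragraph*{Exact error probability}
Fix such a channel $W$. By \eqref{eq:main}, there is a constant $K'$ such that every sufficiently long linear code with $0<\Pe(\Cc,\bsc)\le e^{-K'n^{3/4}}$ satisfies
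\begin{equation}
\Pe(\Cc,\bec)<\Pe(\Cc,W)<\Pe(\Cc,\bsc).
\end{equation}
By the random-coding bound for linear codes \cite[Sec.~6.2]{gallager}, the best linear codes meet this condition when their rate is at least $K''n^{-1/8}$ below capacity, for a suitable $K''$. Their error probabilities on the three channels are then ordered in the same way. The order is reversed for uncoded transmission, and \cite{glm} suggests that a crossing occurs at some rate. For the best linear codes, no crossing occurs below $C-K''n^{-1/8}$.

\paragraph*{The error criterion}
The maximal error probability in \eqref{eq:main} cannot be replaced by the average. Take a code with positive exponents on two BIMS channels of capacity below one bit. Append a $0$ to every codeword, and add a second copy ending in $1$ for a fraction $e^{-n\delta}$ of them. For small $\delta$, both average error probabilities have exponent $\delta$, so no $\kappa>1$ is possible.

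\paragraph*{What remains open}
We do not know the smallest term that can replace $n^{3/4}$ in \eqref{eq:main}. The theorem says nothing about codes whose error probability decays more slowly than $e^{-n^{3/4}}$. We have also not evaluated \eqref{eq:ratio} in closed form for general pairs of BIMS channels.

\paragraph*{Connection with K\"orner and Marton \cite{km}, \c{S}a\c{s}o\u{g}lu \cite{sasoglu}, and later work}
The case $\kappa=1$, $\gamma=0$ of Theorem~\ref{th:main} follows from \cite{km,sasoglu}. The BSC and BEC are extremal in the more capable order \cite{geng}, so the non-strict ordering of the reliability functions is also a consequence of known results. Pfister and Reeves \cite[Sec.~VIII]{pr} combine this transfer with a sharp-threshold argument. Kougang-Yombi and H\k{a}z{\l}a \cite{kh} give a different quantitative version of the more capable order, with applications to list decoding. Alsan \cite{alsan} and Hirche \cite{hirche} prove extremal properties of Gallager's function and of R\'enyi information. We know of no earlier determination of the optimal factor for arbitrary codes.

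Replacing one coordinate at a time is the method of \cite{km}. Giving different weights to the two parts of the output resembles the tensorization of hypercontractivity \cite{ag}. The integral representation in Lemma~\ref{lem:mix} is similar in spirit to those used for the less noisy order in \cite{mp}.

\appendices

\section{Proof of Lemma \ref{lem:step}}\label{app:step}

We use two elementary facts.

\emph{Conditioning.} Let $\tilde Q$ be $Q$ conditioned on an event of probability at least $n^{-O(1)}$. For any random variable $A$, the quantity $\log[\tilde Q(A)/Q(A)]$ is always at most $O(\log n)$. Under $\tilde Q$ it has nonnegative mean, and it is $\gtrsim0$ by \eqref{eq:lr}. Thus recomputing $\sigma,\lambda,\mu$ or their primed versions from $\tilde Q$ changes them by $O(\log n)$, both typically and in $\tilde Q$-expectation.

\emph{Replacing a block.} Suppose that $Y_J$ is replaced by $Z_J$, where $|J|\le b$, and that the law of $(X,T)$ is preserved, where $T$ denotes the other outputs. If $\sigma$ is typically within $O(\log n)$ of an interval, then $\sigma_\new$ is typically within $\Delta$ of that interval. Indeed, \eqref{eq:lr} and $Q(X|T)\ge Q(X|U)Q(Y_J|T)$ give
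\[
\sigma\lesssim-\log Q(X|T)\lesssim\sigma+b\log|\Yc|,
\]
and the same holds for $\sigma_\new$ with $\Zc$ in place of $\Yc$.

For a list witness, the defining event has probability at least $n^{-2}/2$ either on $\{\sigma\ge2\Delta\}$ or on $\{\sigma<2\Delta\}$. This leaves three cases.

\subsection{A list witness with $\sigma\ge2\Delta$}

By \eqref{eq:lr}, $\sigma\lesssim n\log|\Xc|$. So there is an integer $s\ge2\Delta$ for which the defining event, restricted to $\lfloor\sigma\rfloor=s$, has probability at least $n^{-4}$. Condition on this event. Put $\rho=-\beta'(s)\in(0,1]$ and
\[
\xi=\lambda+\beta(s)-\rho(\sigma-s).
\]
Then typically $\sigma=s+O(\log n)$, and $\EE[\xi]\le v+O(\log n)$.

We claim that one coordinate $i\notin S$ can be converted while increasing $\EE[\lambda-\rho\sigma]$ by at most $\gamma$. Let $T=(Z,Y_-)$ be the outputs other than $Y_i$. Given $T=t$, let $P_t$ be the law of $X_i$ and let $W_t$ be the conditional law of $Y_i$ given $X_i$. By \eqref{eq:C}, there is a channel $V_t$ with
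\begin{multline}\label{eq:local}
\kappa D(V_t\|V|P_t)+\rho I(P_t,V_t)\\ \le D(W_t\|W|P_t)+\rho I(P_t,W_t)+\gamma.
\end{multline}
Discard $Y_i$, and draw $Z_i$ from $V_T(\cdot|X_i)$ given $(X,T)$.

Let $\lambda_-$ be $\lambda$ computed without coordinate $i$. For the old law, convexity of divergence and $I(X;Y_i|T)\ge I(X_i;Y_i|T)$ give
\begin{align*}
\EE[\lambda]&\ge\EE[\lambda_-]+\EE[D(W_T\|W|P_T)],\\
\EE[\sigma]&\le H(X|T)-\EE[I(P_T,W_T)].
\end{align*}
For the new law, the chain rule gives
\begin{align*}
\EE[\lambda_\new]&=\EE[\lambda_-]+\kappa\EE[D(V_T\|V|P_T)]\\
&\qquad-(\kappa-1)I(Z_i;Y_-|X,Z),\\
\EE[\sigma_\new]&=H(X|T)-\EE[I(P_T,V_T)].
\end{align*}
Since $\kappa\ge1$, Eq.~\eqref{eq:local} proves the claim.

Convert $k$ coordinates in this way, keeping $s$ and $\rho$ fixed. The joint law of $X$ and the other outputs is preserved. For the resulting law, typically $|\sigma-s|\le\Delta$, and $\EE[\xi]\le v+k\gamma+O(\log n)$.

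We now pass from the expectation to an event. Markov's inequality gives, for $t\ge0$,
\[
Q[\lambda<-(\kappa+1)t]\le2e^{-t},\quad Q[\sigma>n\log|\Xc|+t]\le e^{-t}.
\]
Hence, with $c=\ell+n\log|\Xc|$, the negative part of $\xi+c$ has mean $O(1)$. Its positive part therefore has mean
\[
m\le v+k\gamma+c+O(\log n)\le O(n).
\]
By Markov's inequality again, $\xi+c\le m+1$ with probability at least $1/(m+1)\ge2n^{-2}$. On $\{|\sigma-s|\le\Delta\}$ we have $\sigma\ge\Delta$, and Taylor's theorem gives
\[
\lambda+\beta(\sigma)\le\xi+\Delta^2/(2\ell)=\xi+O(n^{1/4}).
\]
The resulting law is thus a list witness of the required value.

\subsection{A list witness with $\sigma<2\Delta$}

Condition on the defining event, on $\lfloor\sigma\rfloor=s$ for a suitable $s\in[\Delta,2\Delta)$, and on a joint type of $(X_{S^c},Y)$. These can be chosen to have probability at least $n^{-O(1)}$. By \eqref{eq:beta}, we then have typically $\sigma=s+O(\log n)$ and $\lambda\lesssim v+s$.

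Draw $X'$ from $Q(\cdot|U)$, conditionally independently of $X$. The same bounds hold for $\sigma'$ and $\lambda'$. Because the type is fixed, $W(Y|X)=W(Y|X')$. Therefore
\[
\mu=\lambda-\sigma'\lesssim v,\qquad\mu'=\lambda'-\sigma\lesssim v.
\]
Moreover, $Q[X=X']=\EE[e^{-\sigma}]=O(n^{-4})$. Conditioning on $X\ne X'$ gives a pair witness at $S$ of value $v+O(\log n)$, to which the next case applies.

\subsection{A pair witness}

Condition on the defining event and on the most likely joint type $\tau(a,a')q(y|a,a')$ of $(X_{S^c},X'_{S^c},Y)$. Then $\mu,\mu'\lesssim v$ and $\sigma,\sigma'\lesssim3\Delta$. Let $d,d'$ be the divergences in \eqref{eq:E2} for this $q$. They are finite because $\omega>0$. By symmetry, assume $d\ge d'$. By \eqref{eq:A}, there is a channel $\tilde q:\Xc^2\to\Zc$ whose corresponding divergences from $V$ satisfy
\begin{equation}\label{eq:pairlocal}
\kappa\max\{\tilde d,\tilde d'\}\le d+\gamma.
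\end{equation}

Choose a uniformly random $k$-subset $J$ of $S^c$. For $i\in J$, draw $Z_i$ from $\tilde q(\cdot|X_i,X_i')$, independently given $(X,X',U)$. Below, $q(Y_J)$ and $\tilde q(Z_J)$ denote product probabilities given $(X,X')$. The four sums
\begin{gather*}
\log\frac{q(Y_J)}{W(Y_J|X)},\qquad\log\frac{q(Y_J)}{W(Y_J|X')},\\
\log\frac{\tilde q(Z_J)}{V(Z_J|X)},\qquad\log\frac{\tilde q(Z_J)}{V(Z_J|X')}
\end{gather*}
have means $kd$, $kd'$, $k\tilde d$, $k\tilde d'$. Their variances are $O(b)$, since the coordinates are sampled without replacement and the summands have bounded second moments. By Chebyshev's inequality, we can fix $J$ so that, with probability at least $\frac12$, all four are within $O(n^{1/4})$ of those means. Call this event ${\cal G}$.

Replace $Y_J$ by $Z_J$, and let $Y_-$ be the rest of $Y$. With $N=n-|S|$, the fixed type gives $\omega=q(Y)e^{-Nd}$. On ${\cal G}$, the new value is
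\[
\omega_\new=q(Y_-)\,e^{-(N-k)d+O(n^{1/4})}.
\]
Bayes' rule gives the identity
\begin{align*}
\mu_\new-\mu={}&(\kappa-1)\log\frac{Q(Z_J|X,Z)}{V(Z_J|X)}+\log\frac{\tilde q(Z_J)}{V(Z_J|X)}\\
&-\log Q(Y_J|X,X',Z,Y_-)+\log\frac{\omega}{\omega_\new}.
\end{align*}
By \eqref{eq:lr},
\begin{align*}
\log Q(Z_J|X,Z)&\lesssim\log\tilde q(Z_J),\\
\log q(Y_J)&\lesssim\log Q(Y_J|X,X',Z,Y_-).
\end{align*}
Hence, on the intersection of ${\cal G}$ with a typical event, \eqref{eq:pairlocal} yields
\[
\mu_\new-\mu\le\kappa k\tilde d-kd+O(n^{1/4})\le k\gamma+O(n^{1/4}).
\]
The same calculation applies to $\mu'$, with $\tilde d'$ in place of $\tilde d$.

Drop the subscript and put $M=\max\{\sigma,\sigma'\}$. With probability at least $\frac13$, the inequalities \eqref{eq:lammu} hold, $M\le4\Delta$, and
\[
\max\{\mu,\mu'\}\le v+k\gamma+O(n^{1/4}).
\]
If the part of this event where $M\le3\Delta$ has probability at least $\frac19$, we have a pair witness. Otherwise, after exchanging the codewords if necessary, the part where $\sigma=M>3\Delta$ has probability at least $\frac19$. On that part, \eqref{eq:lammu} and \eqref{eq:beta} give
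\begin{align*}
\lambda+\beta(\sigma)&\le\mu+M+\beta(M)+O(\log n)\\
&\le v+k\gamma+O(n^{1/4}),
\end{align*}
and we have a list witness. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th:bims}}\label{app:bims}

Here $\gamma=0$. By \eqref{eq:E2bims}, condition \eqref{eq:A} reads $\zeta(W)\le\zeta(V)^\kappa$.

\subsection{Comparison with the BSC}

For an input law $\pi$ and $\alpha=1/(1+\rho)$, let
\[
F(\rho,\pi,W)=\sum_y\bigl(\pi_0W(y|0)^\alpha+\pi_1W(y|1)^\alpha\bigr)^{1/\alpha},
\]
so that $G=-\log F$ is Gallager's original function. Write $I(u,W)$ for the mutual information when the input is $1$ with probability $u$.

\begin{lemma}\label{lem:mix}
For $0<\rho\le1$ and $\pi_0\pi_1>0$, there is a random variable $\Theta\in(0,1)$ with $\EE[(1-2\Theta)^2]\ge1-\alpha$ such that every binary-input channel satisfies
\[
1-F(\rho,\pi,W)=(1-\alpha)\pi_0\pi_1\,\EE\left[\frac{I(\Theta,W)}{\Theta(1-\Theta)}\right].
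\]
\end{lemma}

\begin{IEEEproof}
Let $f(x)=(\pi_0+\pi_1x^\alpha)^{1/\alpha}$. Then $f''(x)=-(1-\alpha)\pi_0\pi_1g(x)/x$, where
\[
g(x)=x^{\alpha-1}(\pi_0+\pi_1x^\alpha)^{1/\alpha-2}.
\]
This function is analytic off the negative real axis and positive on $(0,\infty)$. If $\arg x=\theta\in(0,\pi)$, then $\arg g(x)$ lies between $-\alpha\theta$ and $-(1-\alpha)\theta$. So $g$ maps the upper half-plane to the lower, and is a Stieltjes function \cite[Ch.~7]{ssv}: it has the form $c_0+c_1/x+\int_{(0,\infty)}(x+t)^{-1}\nu(dt)$ with $\nu\ge0$. Its behavior at $0$ and $\infty$ forces $c_0=c_1=0$. Since $g(1)=1$, we can write
\[
g(x)=\EE\bigl[(1-\Theta+\Theta x)^{-1}\bigr].
\]
Differentiating twice at $x=1$, we obtain
\begin{align*}
\EE[(1-2\Theta)^2]&=1+4g'(1)+2g''(1)\\
&=\tfrac12+2(1-2\alpha)^2(\pi_1-\tfrac12)^2\\
&\qquad+2\alpha(1-2\alpha)\pi_0\pi_1.
\end{align*}
As $\alpha\ge\frac12$ and $\pi_0\pi_1\le\frac14$, this is at least $\frac12(1-\alpha)(1+2\alpha)\ge1-\alpha$.

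The function
\[
\phi_u(x)=\frac{ux\log x-(1-u+ux)\log(1-u+ux)}{u(1-u)}
\]
has $\phi_u(1)=\phi_u'(1)=0$ and $\phi_u''(x)=1/[x(1-u+ux)]$. Hence
\[
f(x)=1+\pi_1(x-1)-(1-\alpha)\pi_0\pi_1\EE[\phi_\Theta(x)].
\]
Put $x=W(y|1)/W(y|0)$, multiply by $W(y|0)$ and sum over $y$. This proves the identity for channels with positive entries. For other channels, mix the output with a vanishing amount of uniform noise and use monotone convergence.
\end{IEEEproof}

Let $V=\bsc(p)$ have the same capacity as $W$, and suppose that $W$ is not a BSC. Put $m=1-2u$ and $M_k=\sum_jw_j(1-2p_j)^{2k}$. The power series of the binary entropy gives
\[
I(u,W)=\sum_{k\ge1}\frac{M_k(1-m^{2k})}{2k(2k-1)}.
\]
Let $a_k=[(1-2p)^{2k}-M_k]/[2k(2k-1)]$. Equality of capacities means $\sum_ka_k=0$. Since $M_k^{1/k}$ is strictly increasing, the sequence $a_k$ changes sign once, from positive to negative. Thus $a_1>0$ and all partial sums are nonnegative. Summation by parts gives
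\[
I(u,W)-I(u,V)=\sum_ka_km^{2k}\ge a_1m^2(1-m^2).
\]
Now use Lemma~\ref{lem:mix}, together with $1-m^2=4u(1-u)$, $1-\alpha\ge\rho/2$ and $F\le1$. For $0\le\rho\le1$, we get
\begin{align}
G(\rho,\pi,W)-G(\rho,\pi,V)&\ge F(\rho,\pi,V)-F(\rho,\pi,W)\notag\\
&\ge a_1\rho^2\pi_0\pi_1.\label{eq:gain}
\end{align}
At $\rho=1$ and uniform $\pi$ we have $F=(1+\zeta)/2$, so $\zeta(W)<\zeta(V)$. Taking $W$ to be a BEC gives, in particular,
\begin{equation}\label{eq:hz}
h(p)<2\sqrt{p(1-p)},\qquad0<p<\tfrac12.
\end{equation}

Since $V$ has positive entries, $G(\rho,\pi,V)$ is smooth on $(\rho,\pi_1)\in[0,1]^2$. It vanishes when $\rho=0$ or $\pi_0\pi_1=0$. Therefore $|\partial^2G/\partial\rho^2|\le K_1\pi_0\pi_1$ for some $K_1$, and
\[
\kappa G(\rho/\kappa,\pi,V)-G(\rho,\pi,V)\le K_1(1-1/\kappa)\rho^2\pi_0\pi_1.
\]
Together with \eqref{eq:gain}, this shows that $G(\rho,\pi,W)\ge\kappa G(\rho/\kappa,\pi,V)$ for all $\rho\in[0,1]$ and all $\pi$, once $\kappa>1$ is close enough to one. Poltyrev's identity \cite[Lemma~18]{nakiboglu} states that
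\[
E_0(\rho,P,W)=\sup_\pi\,G(\rho,\pi,W)-(1+\rho)D(P\|\pi).
\]
Since $1+\rho\le\kappa(1+\rho/\kappa)$, condition \eqref{eq:C} follows. Condition \eqref{eq:A} also holds for $\kappa$ close to one. This proves part 1.

\subsection{Two inequalities}

For $u,v\ge0$, define
\[
\Phi(u,v)=\inf_{0<s<1}\{-u\log s-v\log(1-s)\}.
\]
This is the contribution to the equivocation of an output whose joint probabilities with the two inputs are $u$ and $v$. It is homogeneous of degree one and nondecreasing in each argument.

\begin{lemma}\label{lem:phi}
For $u,v\ge0$ and $p_0,p_1\in[0,1]$,
\begin{multline*}
\Phi\bigl(u(1-p_0),vp_1\bigr)+\Phi\bigl(up_0,v(1-p_1)\bigr)\\ \ge\Phi\bigl(uh(p_0),vh(p_1)\bigr).
\end{multline*}
\end{lemma}

\begin{IEEEproof}
We show that for all $x,y\in(0,1)$ there is $s\in(0,1)$ such that, with $r=-1/\log_2s$ and $t=-1/\log_2(1-s)$,
\begin{equation}\label{eq:twopoint}
x^r+y^r\le1,\qquad(1-x)^t+(1-y)^t\le1.
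\end{equation}
Gibbs' inequality then gives
\begin{align*}
-(1-p_0)\log x-p_0\log y&\ge-h(p_0)\log s,\\
-p_1\log(1-x)-(1-p_1)\log(1-y)&\ge-h(p_1)\log(1-s).
\end{align*}
Adding these with weights $u,v$ and taking the infimum over $x,y$ proves the lemma.

By symmetry, assume $x+y\ge1$ and $x\le y$. Choose $r\ge1$ with $x^r+y^r=1$; this determines $s$ and $t$. If $r=1$, then $t=1$ and \eqref{eq:twopoint} holds. So let $r>1>t$.

We have $rt>1$. Indeed, the derivative of $\log s\log(1-s)$ has the sign of $(1-s)\log(1-s)-s\log s$, which is strictly concave on $[0,\frac12]$ and zero at both ends. By symmetry, the product has its unique maximum at $s=\frac12$.

Consider $\varphi=(1-x)^t+(1-y)^t$ on the arc $x^r+y^r=1$, $0\le x\le y$. It equals one at both ends. Near $x=0$ it is $1-tx+O(x^2)+O(x^{rt})<1$. It thus suffices to show that $\varphi$ has at most one interior stationary point.

At such a point, $x^m(1-x)=y^m(1-y)$, where $m=(r-1)/(1-t)$. In terms of $z=x/y\in(0,1)$, this says $\psi(z)=0$, where
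\[
\psi(z)=\log\frac{1-z^m}{1-z^{m+1}}+\frac1r\log(1+z^r).
\]
On $(0,1)$, the derivative $\psi'$ has the same zeros as
\begin{align*}
N(z)={}&z^r\bigl[1-(m+1)z^m+mz^{m+1}\bigr]\\
&-\bigl[mz^m-(m+1)z^{m+1}+z^{2m+1}\bigr].
\end{align*}
The lowest-order terms could cancel only if $r=m=1$, so $N$ is not identically zero. By Descartes' rule for real exponents, it has at most five positive zeros, counted with multiplicity. Both brackets have a double zero at $z=1$, and $z^{r+2m+1}N(1/z)=-N(z)$. Hence the zero at $1$ has multiplicity at least three, and the other zeros occur in reciprocal pairs. So $N$ has at most one zero in $(0,1)$. Since $\psi(0)=0$, Rolle's theorem shows that the same is true of $\psi$.
\end{IEEEproof}

Write $d(\cdot\|\cdot)$ for the binary divergence, and $h^{-1}$ for the inverse of $h$ on $[0,\frac12]$.

\begin{lemma}\label{lem:div}
Let $0<p<\frac12$ and $0<\varepsilon\le h(p)$, and let $\kappa$ be the right-hand side of \eqref{eq:closed}. Then
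\[
\kappa\,d\bigl(h^{-1}(x)\|p\bigr)\le d(x\|\varepsilon),\qquad h(p)\le x\le1.
\]
\end{lemma}

\begin{IEEEproof}
Let $f(x)$ be the right-hand side minus the left-hand side. Then $f(1)=0$, while $f\ge0$ and $f'\ge0$ at $x=h(p)$.

Let $L=\log[(1-h^{-1}(x))/h^{-1}(x)]$, $L_0=\log[(1-p)/p]$ and $\eta(L)=L/(2+2\cosh L)$. Then
\[
x\log2=\int_L^\infty\eta,\qquad(1-x)\log2=\int_0^L\eta,
\]
and differentiation gives
\[
f''(x)=\frac1{x(1-x)}-\frac{\kappa L_0(\log2)^2}{L^2\eta(L)}.
\]
Since $\eta$ is log-concave, $\eta(L)/x$ increases with $L$. Since $\eta(L)/L$ decreases, $L^2/(1-x)$ also increases with $L$. As $L$ decreases with $x$, the function $f''$ changes sign at most once, from positive to negative. Thus $f$ is nondecreasing on its convex part and, on its concave part, lies above a nonnegative chord.
\end{IEEEproof}

\subsection{Comparison with the BEC}

A channel at finite divergence from $\bec(\varepsilon)$ erases input $a$ with some probability $\varepsilon_a$, and otherwise delivers it. Its equivocation is $\Phi(P(0)\varepsilon_0,P(1)\varepsilon_1)$, and its divergence is $\sum_aP(a)d(\varepsilon_a\|\varepsilon)$. To verify \eqref{eq:B}, it suffices to find an output law for each input of the other channel such that the equivocation is no smaller and the divergence is at most $1/\kappa$ times as large. Indeed, this compares the two sphere-packing exponents, and $\Esp\ge\Er$.

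For part 3, let $\kappa$ be the right-hand side of \eqref{eq:closed}. It exceeds one by \eqref{eq:hz}. Flip input $a$ with probability $h^{-1}(\max\{\varepsilon_a,h(p)\})$. Lemma~\ref{lem:phi} bounds the equivocation and Lemma~\ref{lem:div} bounds the divergence, so \eqref{eq:B} holds. Condition \eqref{eq:A} holds with equality, so no larger $\kappa$ is possible. If $\varepsilon>h(p)$, the BEC has the smaller capacity, and Corollary~\ref{cor:ratio} gives zero.

For part 2, put $h_j=h(p_j)$, so that $\varepsilon=\sum_jw_jh_j$. Label the subchannels so that $0<p_1<\frac12$. We may assume $\varepsilon_a\ge\varepsilon$, since raising $\varepsilon_a$ to $\varepsilon$ lowers the divergence and does not lower the equivocation. Define
\[
w_{aj}=w_j\Bigl[\frac{\varepsilon_a}{\varepsilon}h_j+\frac{1-\varepsilon_a}{1-\varepsilon}(1-h_j)\Bigr],\qquad
\varepsilon_{aj}=\frac{w_jh_j\varepsilon_a}{w_{aj}\,\varepsilon},
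\]
omitting terms with $w_{aj}=0$. Then $h_j\le\varepsilon_{aj}\le1$. On input $a$, select subchannel $j$ with probability $w_{aj}$, and flip with probability $h^{-1}(\varepsilon_{aj})$. By Lemma~\ref{lem:phi} and homogeneity, the equivocation is at least
\[
\sum_j\Phi\bigl(P(0)w_{0j}\varepsilon_{0j},P(1)w_{1j}\varepsilon_{1j}\bigr)=\Phi\bigl(P(0)\varepsilon_0,P(1)\varepsilon_1\bigr).
\]
The chain rule gives
\[
d(\varepsilon_a\|\varepsilon)=\sum_jw_{aj}\Bigl[\log\frac{w_{aj}}{w_j}+d(\varepsilon_{aj}\|h_j)\Bigr].
\]
The divergence from $W(\cdot|a)$ is the same sum with $d(h^{-1}(\varepsilon_{aj})\|p_j)$ in place of $d(\varepsilon_{aj}\|h_j)$. Both of these terms vanish if $p_j\in\{0,\frac12\}$. Otherwise, by Lemma~\ref{lem:div} and \eqref{eq:hz}, the replacement reduces the term by at least a factor $\kappa_j>1$ that depends only on $p_j$.

The ratio $w_{a1}d(\varepsilon_{a1}\|h_1)/d(\varepsilon_a\|\varepsilon)$ is continuous and positive for $\varepsilon_a\in(\varepsilon,1]$, and has a positive limit as $\varepsilon_a\downarrow\varepsilon$. It is therefore at least some $c>0$. The divergence from $W(\cdot|a)$ is then at most
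\[
\bigl[1-c(1-1/\kappa_1)\bigr]\,d(\varepsilon_a\|\varepsilon),
\]
which proves \eqref{eq:B} for some $\kappa>1$. Finally, \eqref{eq:hz} gives $\zeta(\bec)=\varepsilon<\zeta(W)$, so \eqref{eq:A} also holds for some $\kappa>1$. \hfill$\blacksquare$

\end{document}
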